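\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\TT}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\bn}{\mathbf n}
\newcommand{\bphi}{\boldsymbol\phi}
\newcommand{\tQ}{\widetilde Q}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[The KdV limit of a quantum plasma]{Long wavelength limit of a quantum plasma\\ from the Schr\"odinger dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the Korteweg--de Vries (KdV) equation for ion-acoustic waves from the quantum dynamics of a periodic one-dimensional plasma, without a fluid closure. We first treat the linear Schr\"odinger equation for $N$ electrons and $N$ ions with Coulomb forces, where $N$ is polynomially large in the ratio of wavelength to screening length. We then treat the Hartree system at any fixed value of the quantum parameter $H$. There the dispersion coefficient tends to $\frac12(1+H^2/12)$ as the mass ratio tends to zero, whereas the quantum Euler--Poisson equation gives $\frac12(1-H^2/4)$. In particular, nothing degenerates at $H=2$. Both results hold on the KdV time scale, for two counter-propagating waves, uniformly in the mass ratio.
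\end{abstract}

\maketitle

\section{Introduction}

We study a plasma of $N$ electrons and $N$ ions on a circle of length $2\pi L$, interacting through the one-dimensional Coulomb force. Let $v_F$ and $\omega_e$ be the Fermi velocity and the plasma frequency of the electrons. We measure length in units of $L$, energy in units of $m_ev_F^2$, and velocity in units of $v_F\sqrt{m_e/m_i}$. The remaining parameters are
\[
\mu=\frac{m_e}{m_i}\in(0,1],\qquad \eps=\frac{v_F}{\omega_eL},\qquad H=\frac{\hbar_0\omega_e}{m_ev_F^2},
\]
where $\hbar_0$ is the reduced Planck constant. Thus $\eps$ is the ratio of the screening length to $L$, and $H$ is the usual quantum parameter. We take $N$ odd. By the definition of $v_F$, the scaled Planck constant is
\[
\hbar=H\eps=2/N.
\]

Let $x_j,X_j\in\TT=\mathbb R/2\pi\mathbb Z$ be the positions of the electrons and the ions. The empirical densities and their mean-zero potential are
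\[
\bn_e=\pi\hbar\sum_j\delta_{x_j},\qquad \bn_i=\pi\hbar\sum_j\delta_{X_j},\qquad \eps^2\pa_x^2\bphi=\bn_e-\bn_i .
\]
The normalized wave function $\Psi$ is antisymmetric in the $x_j$ and solves
\begin{equation}\label{MB}
i\sqrt\mu\,\hbar\,\pa_t\Psi=\Big(-\frac{\hbar^2}2\sum_j\pa_{x_j}^2-\frac{\mu\hbar^2}2\sum_j\pa_{X_j}^2+\frac{\eps^2}{2\pi\hbar}\int_\TT|\pa_x\bphi|^2dx\Big)\Psi .
\end{equation}
Its mean-field counterpart is the Hartree, or Wigner--Poisson, system
\begin{equation}\label{Ha}
\begin{cases}
i\sqrt\mu\,\hbar\,\pa_t\gamma=[-\frac{\hbar^2}2\pa_x^2-\phi,\gamma], & 0\le\gamma\le1,\quad \Tr\gamma=N,\\[2pt]
i\sqrt\mu\,\hbar\,\pa_t\Gamma=[-\frac{\mu\hbar^2}2\pa_x^2+\phi,\Gamma], & \Gamma\ge0,\quad \Tr\Gamma=2\pi,\\[2pt]
\eps^2\pa_x^2\phi=n_e-n_i, & n_e=\pi\hbar\,\gamma(x,x),\quad n_i=\Gamma(x,x).
\end{cases}
\end{equation}
The Coulomb kernel on $\TT$ is bounded and Lipschitz, so both problems are globally well posed for data of finite energy.

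In plasma physics one usually replaces \eqref{Ha} by a fluid model, with the Fermi pressure $n_e^3/3$ and the Bohm potential \cite{MH}. As $\mu\to0$, this couples cold ions to the relation
\begin{equation}\label{Bohm}
\phi=\frac{n_e^2-1}2-\frac{\hbar^2}2\,\frac{\pa_x^2\sqrt{n_e}}{\sqrt{n_e}} .
\end{equation}
From this model, Haas, Garcia, Goedert and Manfredi \cite{HGGM} formally obtained the quantum KdV equation
\begin{equation}\label{fluidKdV}
\pa_\tau v+2v\pa_xv+\tfrac12\big(1-\tfrac{H^2}4\big)\pa_x^3v=0
\end{equation}
for waves of amplitude $\eps^2$ on the time scale $\tau=\eps^2t$. It predicts shocks for $H=2$ and dark solitons for $H>2$. Liu and Pu \cite{LP} proved that \eqref{fluidKdV} is the long wavelength limit of the fluid model; their small parameter is our $\eps^2$. This leaves open whether a KdV equation governs the underlying quantum dynamics, and if so, which one.

For classical fluid models, the KdV limit was proved by Guo and Pu \cite{GP} and by Lannes, Linares and Saut \cite{LLS}; see \cite{KW} for two fluids. Han-Kwan \cite{HK} started from kinetic ions, with the electron density prescribed as a function of the potential. He used the modulated energy method, which goes back to Brenier \cite{Br}. For the nonlinear Schr\"odinger equation, see \cite{CR}. Modulated energies also lead from many-particle dynamics to Euler and Euler--Poisson equations \cite{HKI,GoP,Ro,CSWZ}, but those limits involve neither a Fermi pressure nor a dispersive time scale. The fermionic mean-field estimates of \cite{BPS} concern couplings and times of order one, while here both are of order $\eps^{-2}$. The Hartree equation near a Fermi sea was studied by Lewin and Sabin \cite{LS}. We know of no earlier derivation of KdV from \eqref{MB} or \eqref{Ha}.

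We prove two results. Theorem \ref{thmMB} derives KdV directly from the linear equation \eqref{MB} when $N\ge\eps^{-15}$. In this regime $H\to0$, so the Pauli principle produces the pressure but diffraction is not visible. Theorem \ref{thmH} derives KdV from \eqref{Ha} for every fixed $H>0$. As $\mu\to0$, and up to a translation, the limit equation is
\begin{equation}\label{trueKdV}
\pa_\tau v+2v\pa_xv+\tfrac12\big(1+\tfrac{H^2}{12}\big)\pa_x^3v=0 .
\end{equation}
The quantum correction is $-\frac13$ times the one in \eqref{fluidKdV}. Hence, in the one-dimensional Hartree theory, the Burgers limit at $H=2$ and the change of polarity for $H>2$ do not occur. They come from the closure \eqref{Bohm}. The factor $-\frac13$ is known from the gradient expansion of free fermions \cite{SP}, and it is known in physics that the Bohm coefficient depends on the regime \cite{MBR}. Our contribution is the nonlinear theorem on the KdV time scale.

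The only a priori bound that we use is conservation of energy. The main difficulty is that the electron pressure must be found to order $\eps^4$, although for fixed $H$ it contains terms of order $\eps^3$. These oscillate in time, but they are driven by Langmuir waves, whose potential may be of order $\eps$. Direct averaging therefore loses a factor $\eps^{-1}$ in Gronwall's inequality. We remove this forcing by a gauge transformation at each Fermi point, built from the unknown solution. The algebra behind it is that of bosonization \cite{ML}. We also use the standard representation of the energy relative to a Fermi sea, as in \cite{FLLS,LS}, and Neumann bracketing, as in Thomas--Fermi theory \cite{LiS}.

The results are specific to one space dimension, and we work on the circle rather than on the line. We do not treat \eqref{MB} at fixed $H$, where correlations are not small. The exponent $15$ is not optimized.

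Section 2 contains the formal expansion and the two theorems. Section 3 gives the uniform estimates; those on the electrons are stated in Proposition \ref{Pel} and proved in Subsections \ref{ssMB}--\ref{ssP}. Section 4 completes the proofs.

\section{Formal expansion and main results}

\subsection{Formal KdV expansion}
For \eqref{MB}, let $\gamma$ and $\Gamma$ be the one-particle density matrices, normalized as in \eqref{Ha}. The Pauli principle gives $0\le\gamma\le1$. We write $\EE$ for expectation with respect to $|\Psi|^2$ and set $\phi=\EE\bphi$.

Let $\hat f(k)=\frac1{2\pi}\int fe^{-ikx}$. Let $M_{ml}$ be the matrix of an operator $M$ in the basis $e^{imx}/\sqrt{2\pi}$, and put $p_{ml}=\hbar(m+l)/2$. For a function $s(p)$ define
\[
W_s[M](x)=\frac\hbar2\sum_{m,l}s(p_{ml})M_{ml}\,e^{i(m-l)x}.
\]
The Fermi sea $\Pi$ is the projection onto $|m|<N/2$. We set
\[
Q=\gamma-\Pi,\qquad n_e=W_1[\gamma],\qquad j_e=W_p[\gamma],\qquad T=W_{p^2-1}[Q].
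\]
Writing $\Gamma=\sum|\psi_\alpha\rangle\langle\psi_\alpha|$, we set
\[
n_i=\sum|\psi_\alpha|^2,\qquad j_i=\sqrt\mu\,\hbar\sum\operatorname{Im}\bar\psi_\alpha\pa_x\psi_\alpha,\qquad S=\mu\hbar^2\sum|\pa_x\psi_\alpha|^2 .
\]
Finally, let
\begin{align*}
Y&=\EE|\pa_x\bphi|^2, & F&=\EE\big[(\bn_e-1)\pa_x\bphi\big] &&\text{for \eqref{MB}},\\
Y&=|\pa_x\phi|^2, & F&=(n_e-1)\pa_x\phi &&\text{for \eqref{Ha}}.
\end{align*}
At a jump, $\pa_x\bphi$ denotes the mean of its two limits, so that $(\bn_e-\bn_i)\pa_x\bphi=\frac{\eps^2}2\pa_x|\pa_x\bphi|^2$. Both models satisfy $\eps^2\pa_x^2\phi=n_e-n_i$ and, in distributions, the exact balance laws
\begin{equation}\label{bal}
\begin{aligned}
&\sqrt\mu\,\pa_tn_e+\pa_xj_e=0, &&\sqrt\mu\,\pa_tj_e+\pa_x(n_e+T)=\pa_x\phi+F,\\
&\pa_tn_i+\pa_xj_i=0, &&\pa_tj_i+\pa_x\big(S-\tfrac{\mu\hbar^2}4\pa_x^2n_i-\tfrac{\eps^2}2Y\big)=-\pa_x\phi-F .
\end{aligned}
\end{equation}
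They conserve the energy relative to the Fermi sea,
\[
\cE=\frac12\int(T+S+\eps^2Y),
\]
in which each of the three integrals is nonnegative.

Put $c=(1+\mu)^{-1/2}$ and $w=\sqrt\mu\,c\le2^{-1/2}$, so that $c^2+w^2=1$. Define the total mass, the total momentum and the acoustic amplitudes by
\[
\varrho=c^2\big(n_i-1+\mu(n_e-1)\big),\qquad q=c^2(j_i+\sqrt\mu\,j_e),\qquad r_\pm=\tfrac12(\varrho\pm q/c).
\]
Since $n_e-1=\varrho+c^2\eps^2\pa_x^2\phi$, the laws \eqref{bal} give
\begin{equation}\label{wave}
\pa_tr_\pm\pm c\,\pa_xr_\pm\pm\frac c2\,\pa_x\Sigma=0,\qquad
\Sigma=c^2\eps^2\pa_x^2\phi+T+S-\frac{\mu\hbar^2}4\pa_x^2n_i-\frac{\eps^2}2Y .
\end{equation}

Consider formally a right-going wave $r=r_+$ of size $\eps^2$. To leading order $n_e-1=n_i-1=r$, $j_i=cr$, $j_e=wr$ and $\phi=c^2r$. A locally filled Fermi interval contributes $(1+w^2)r^2$ to $T$, and $S\approx c^2r^2$. The linear part of $T$ is read off from the response of $\Pi$ to a potential $e^{ik(x-ct)}$, $k>0$:
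\[
\frac{\hat n_e}{\hat\phi}=\frac1{2k}\sum_\pm\sum_y\frac1{1\mp w+\hbar y}
=\frac1{1-w^2}+\frac{\hbar^2(k^2-1)(1+3w^2)}{12(1-w^2)^3}+O(\hbar^4).
\]
Here $y$ takes the $k$ values $-\frac{k-1}2,\dots,\frac{k-1}2$, and
\begin{equation}\label{ysum}
\sum_yy=0,\qquad \sum_yy^2=\frac{k(k^2-1)}{12}.
\end{equation}
By \eqref{bal}, the linear part of $T$ is $\frac{\hbar^2}{12}(1+4\mu)(\pa_x^2+1)r$. Inserting these terms in \eqref{wave} suggests $r_\pm\approx\eps^2v_\pm(\eps^2t,x\mp ct)$, where
\begin{equation}\label{KdV}
\pm\pa_\tau v_\pm+2c\,v_\pm\pa_xv_\pm+\beta\,\pa_x^3v_\pm+\beta_0\,\pa_xv_\pm=0,
\end{equation}
\begin{equation}\label{beta}
\beta=\frac{c^5}2+\frac{H^2}{24c},\qquad \beta_0=\frac{c(1+4\mu)H^2}{24}.
\end{equation}
The term with $\beta_0$ is a finite-size correction of the sound speed, and a translation removes it.

\subsection{Main results}
Fix real $v_\pm^0\in C^\infty(\TT)$ with mean zero, and fix $\tau_0,C_0>0$. The solutions $v_\pm$ of \eqref{KdV} with these data are global and smooth \cite{BS}, and they conserve their mean and their $L^2$ norm. Their derivatives are bounded on $[0,\tau_0]\times\TT$ uniformly in $\mu$, because $c$ and $\beta$ stay in compact subsets of $(0,\infty)$. Set
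\[
V_\pm=\eps^2v_\pm(\eps^2t,x\mp ct),\qquad \nu=V_++V_-,\qquad U=c(V_+-V_-),
\]
and define the modulated energy
\begin{equation}\label{M}
\cM(t)=\cE-\int\Big(\nu\varrho+\frac{Uq}{c^2}\Big)+\frac12\int\Big(\nu^2+\frac{U^2}{c^2}\Big)
=\cE+\sum_\pm\int(V_\pm^2-2V_\pm r_\pm).
\end{equation}
Our only assumption on the initial state is
\begin{equation}\label{hyp}
\cE\le C_0\eps^4,\qquad \cM(0)\le\delta\eps^4,\qquad\text{where }\eps\le\delta\le1 .
\end{equation}
No regularity beyond finite energy is required.

\begin{theorem}[Many-body dynamics]\label{thmMB}
Let $v_\pm$ solve \eqref{KdV} with $\beta=c^5/2$ and $\beta_0=0$. There are $C,\eps_0>0$, depending only on $v_\pm^0,\tau_0,C_0$, with the following property. If $\eps\le\eps_0$, $N\ge\eps^{-15}$ and $\mu\in(0,1]$, then every solution of \eqref{MB} satisfying \eqref{hyp} obeys
\[
\EE\|\bn_e-1-\nu\|_{H^{-1}}^2+\EE\|\bn_i-1-\nu\|_{H^{-1}}^2+\|j_i-n_iU\|_{L^1}^2\le C\delta\eps^4
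\]
for $0\le t\le\tau_0\eps^{-2}$.
\end{theorem}

\begin{theorem}[Hartree dynamics]\label{thmH}
Fix $H>0$, let $\eps=2/(HN)$, and let $v_\pm$ solve \eqref{KdV}--\eqref{beta}. There are $C,\eps_0>0$, depending only on $v_\pm^0,\tau_0,C_0,H$, with the following property. If $\eps\le\eps_0$ and $\mu\in(0,1]$, then every solution of \eqref{Ha} satisfying \eqref{hyp} obeys
\[
\frac{\|n_e-1-\nu\|_{L^2}^2}{|\log\eps|}+\|n_e-1-\nu\|_{H^{-1}}^2+\|n_i-1-\nu\|_{H^{-1}}^2+\|j_i-n_iU\|_{L^1}^2\le C\delta\eps^4
\]
for $0\le t\le\tau_0\eps^{-2}$.
\end{theorem}

\begin{proposition}\label{data}
In both settings, for any $v_\pm^0$ and small $\eps$, there are initial states satisfying \eqref{hyp} with $\delta=\eps$ and $C_0=1+\sum_\pm\|v_\pm^0\|_{L^2}^2$.
\end{proposition}

For such states the relative error is $O(\eps^{1/2})$. Since the constants are uniform in $\mu$, one may let $\mu\to0$ at any rate as $\eps\to0$. Theorem \ref{thmH} then gives \eqref{trueKdV}.

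\begin{remark}
In the proof of Theorem \ref{thmH} the ions enter only through \eqref{bal}, the conservation of $\cE$, and the inequalities $n_i,S\ge0$ and $j_i^2\le n_iS$. The proof therefore also applies to the classical cold ions of \cite{HGGM,LP}, for as long as a smooth solution exists. The term $\frac{\mu\hbar^2}4\pa_x^2n_i$ is then absent and $\beta=c^5/2+\beta_0$. The limit $\mu\to0$ is again \eqref{trueKdV}.
\end{remark}

\section{Uniform energy estimates}

Throughout this section \eqref{hyp} holds, $\eps$ is small and $0\le t\le\tau_0\eps^{-2}$. Constants are independent of $\eps,N,\mu,\delta,t$, and $\|\cdot\|$ is the $L^2$ norm. We write $Z=O_w(\eta)$ if $|\hat Z(k)|\le C\eta\langle k\rangle^C$ for all $k$. In the setting of Theorem \ref{thmMB}, the letter $H$ in \eqref{beta}, \eqref{press} and \eqref{Sigma} is to be read as $0$.

\subsection{Basic estimates}
We split the modulated energy into
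\begin{align*}
\cM_e&=\int\Big(\frac T2-\nu(n_e-1)-\sqrt\mu\,Uj_e+\frac{\nu^2+\mu U^2}2\Big),\\
\cM_i&=\frac12\int\big(S-2Uj_i+U^2n_i+\eps^2Y\big).
\end{align*}
Both $S-2Uj_i+U^2n_i$ and $Y$ are nonnegative. The error is measured by
\[
b(t)=\big(|\cM_e|+\cM_i+\eps^5\big)^{1/2}.
\]
In particular $\|\pa_x\phi\|\lesssim\min(b/\eps,\eps)$. For functions of time we write
\[
A_1\simeq A_2\quad\text{if}\quad A_1-A_2=\frac{dG}{dt}+R\quad\text{with }|G|\lesssim\eps^3,\ |R|\lesssim b^2 .
\]
Let $\rho_\pm=n_e-1\pm j_e$. All the information that we need on the electrons is contained in the following statement.

\begin{proposition}\label{Pel}
In the settings of both theorems the following hold.
\begin{enumerate}
\item[(i)] $n_e-1=O_w(\eps^2)$, $j_e=O_w(\eps^2)$ and $T=O_w(\eps^3)$.
\item[(ii)] $\cM_e\ge-C\eps^5$.
\item[(iii)] $F=O_w(b^2/\eps^2)$.
\item[(iv)] For \eqref{MB}, $\EE\|\bn_e-1-\nu\|^2_{H^{-1}}\lesssim b^2$. For \eqref{Ha}, $\|n_e-1-\nu\|_{H^{-1}}\lesssim b$ and $\|n_e-1-\nu\|\lesssim b|\log\eps|^{1/2}$.
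\item[(v)] Let $\sigma=\pm1$, and let $f=f(\eps^2t,x-\sigma ct)$ be real with mean zero, where all derivatives of the profile are uniformly bounded. Then
\begin{equation}\label{press}
\begin{split}
\int fT\simeq{}&\int f\big(2\nu(n_e-1)+2\sqrt\mu\,Uj_e-\nu^2-\mu U^2\big)\\
&+\frac{H^2\eps^2}{12}\sum_\pm\Big(\frac1{1\mp\sigma w}-\frac12\Big)\int(\pa_x^2f+f)\rho_\pm .
\end{split}
\end{equation}
\end{enumerate}
\end{proposition}

We postpone the proof and first draw its consequences. From (i), the energy bound and $\|j_i\|_{L^1}^2\le2\pi\int S$, we obtain
\begin{equation}\label{apriori}
b\lesssim\eps^2,\qquad j_i,r_\pm=O_w(\eps^2),\qquad \Sigma=O_w(\eps^3),\qquad n_{e,i}-1=r_++r_-+O_w(\eps^3).
\end{equation}
Moreover $\cM-\cM_e-\cM_i=c^2\eps^2\int\nu\pa_x^2\phi-\frac12\int U^2(n_i-1)=O(\eps^5)$. Hence (ii) gives
\begin{equation}\label{coer}
b^2\le\cM+C\eps^5 .
\end{equation}

The next lemma discards nonresonant terms. A function $g(\tau,\xi,\eta)$ on $[0,\tau_0]\times\TT^2$ is always evaluated at $(\eps^2t,x-ct,x+ct)$. We denote by $g_+$ its average in $\eta$ and by $g_-$ its average in $\xi$.

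\begin{lemma}\label{Lav}
Let $g$ have uniformly bounded derivatives and mean zero on $\TT^2$ for each $\tau$. Then $\eps^4\int g\,dx\simeq0$ and
\begin{align*}
\eps^2\int g\,(n_{e,i}-1)&\simeq\eps^2\int(g_+r_++g_-r_-),\\
\eps^2\int g\,j_i&\simeq c\,\eps^2\int(g_+r_+-g_-r_-),\\
\eps^2\sqrt\mu\int g\,j_e&\simeq\sqrt\mu\,w\,\eps^2\int(g_+r_+-g_-r_-).
\end{align*}
If $g=g_+$ or $g=g_-$, the last relation also holds without the factor $\sqrt\mu$ on either side.
\end{lemma}

\begin{proof}
Only the modes $e^{ik(\xi-\eta)}=e^{-2ikct}$, $k\neq0$, contribute to $\int g\,dx$. Hence $\int g\,dx=G_0'+O(\eps^2)$ with $G_0$ bounded, which proves the first claim.

Write $g-g_+=\pa_\eta g_1$. By \eqref{wave} and \eqref{apriori},
\[
\frac d{dt}\int g_1r_+=2c\int(g-g_+)r_++O(\eps^3).
\]
So $\eps^2\int gr_+\simeq\eps^2\int g_+r_+$, and likewise for $r_-$. This proves the claim for the densities. It also proves the claim for $j_i$ with $q=c(r_+-r_-)$ in its place.

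By the continuity equations and Poisson's equation, $j_e-\sqrt\mu\,j_i+\sqrt\mu\,\eps^2\pa_t\pa_x\phi$ does not depend on $x$. Therefore
\[
j_i=q+c^2\mu\eps^2\pa_t\pa_x\phi+z(t),\qquad j_e=\sqrt\mu\,q-c^2\sqrt\mu\,\eps^2\pa_t\pa_x\phi+\tilde z(t).
\]
Integration by parts in time gives $\eps^4\int g\,\pa_t\pa_x\phi\simeq0$. The function $z$ is the mean of $j_i-q$. Thus $z=O(\eps^2)$ and $z'=-\hat F(0)=O(b^2/\eps^2)$, and it follows that $\eps^2z\int g\simeq0$. This proves the claim for $j_i$. The claim for $j_e$ follows from $\sqrt\mu\,j_e=q/c^2-j_i$. If $g=g_\pm$, then $\tilde z\int g=0$, and we use the second formula above instead.
\end{proof}

\subsection{Estimate of the modulated energy}

\begin{proposition}\label{PM}
We have $\eps^{-2}\,d\cM/dt\simeq0$.
\end{proposition}

\begin{proof}
The quantities $\cE$ and $\int V_\pm^2$ are constant. By \eqref{M} and the reflection $x\to-x$, it suffices to treat $\int V_+r_+$. Let $f=(\pa_xv_+)(\eps^2t,x-ct)$. Equations \eqref{wave} and \eqref{KdV} give
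\begin{equation}\label{dV}
\frac1{\eps^2}\frac d{dt}\int V_+r_+=\frac c2\int f\Sigma-\int\big(2cfV_++\eps^2\beta\pa_x^2f+\eps^2\beta_0f\big)r_+ .
\end{equation}
We evaluate the terms of $\int f\Sigma$ with Lemma \ref{Lav}. The test functions $g=f$, $\pa_x^2f$, $fv_+$ satisfy $g_+=g$ and $g_-=0$. The function $g=fv_-$ satisfies $g_\pm=0$. The functions $fv_+^2$, $fv_+v_-$, $fv_-^2$ have mean zero on $\TT^2$.

\emph{The field.} Clearly $\eps^2\int fY=O(b^2)$. The last equation of \eqref{bal} and Proposition \ref{Pel}(iii) give
\[
\eps^2\int f\pa_x^2\phi=\eps^2\int\pa_xf\,\pa_tj_i+O(b^2)\simeq c\eps^2\int\pa_x^2f\,j_i\simeq c^2\eps^2\int\pa_x^2f\,r_+ .
\]

\emph{The ions.} We have
\[
\int fS=\int f(2Uj_i-U^2)+O(b^2)\simeq2c^2\int fV_+r_+ .
\]
Also $\mu\hbar^2\int f\pa_x^2n_i\simeq\mu H^2\eps^2\int\pa_x^2f\,r_+$ for \eqref{Ha}, while this term is $O(\eps^5)$ for \eqref{MB}.

\emph{The electrons.} We apply \eqref{press} with $\sigma=1$. In its last term, $\rho_\pm$ may be replaced by $(1\pm w)r_+$, and
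\[
\sum_\pm\Big(\frac1{1\mp w}-\frac12\Big)(1\pm w)=\frac{1+3w^2}{1-w^2}=1+4\mu .
\]
Hence
\[
\int fT\simeq2(1+w^2)\int fV_+r_++\frac{(1+4\mu)H^2\eps^2}{12}\int(\pa_x^2f+f)r_+ .
\]

Adding these terms and using $c^2+w^2=1$, we find
\begin{equation}\label{Sigma}
\int f\Sigma\simeq\int\Big(4fV_++\eps^2\Big(c^4+\frac{(1+\mu)H^2}{12}\Big)\pa_x^2f+\eps^2\frac{(1+4\mu)H^2}{12}f\Big)r_+ .
\end{equation}
By \eqref{beta}, the right side of \eqref{dV} is $\simeq0$.
\end{proof}

\subsection{Proof of Proposition \ref{Pel} for the many-body dynamics}\label{ssMB}
Divide $\TT$ into equal intervals $I$ of length $\ell$, with $\eps^{10}\le\ell\le2\eps^{10}$. Then $\ell+\hbar/\ell\lesssim\eps^5$. Let $\bar\bn$ be the step function whose value $\bn_I$ on $I$ is the average of $\bn_e$ over $I$. Estimating a primitive on each interval gives
\begin{equation}\label{box}
\|\bn_e-\bar\bn\|_{H^{-1}}\lesssim\ell\|\bar\bn\| .
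\end{equation}
For real functions $A,B$ put
\[
e_{A,B}=\frac T2-Aj_e+\frac{1+A^2-B^2}2\,n_e+\frac{B^3-1}3 .
\]

\begin{lemma}\label{LTF}
Let $A$ be smooth, and let $\alpha,B:\TT\to[\frac12,2]$ be uniformly bounded in $C^2$. Then, with an absolute constant $c_0>0$,
\[
\int\alpha\,e_{A,B}\ge c_0\,\EE\|\bar\bn-B\|^2-C\eps^5 .
\]
\end{lemma}

\begin{proof}
We have $W_{p^2}[\gamma]=T+n_e-\frac23-\frac1{3N^2}$. Adding $\frac{\hbar^2}4\pa_x^2n_e$ to this gives twice the kinetic energy density of the electrons. Therefore
\[
\int\alpha e_{A,B}=\frac{\pi\hbar}2\sum_j\int\alpha(x_j)\Big(\big|(-i\hbar\pa_{x_j}-A(x_j))\Psi\big|^2-B(x_j)^2|\Psi|^2\Big)+\frac13\int\alpha B^3+O(\hbar^2).
\]
Decompose the configuration space according to the interval that contains each electron. On each piece $A$ can be gauged away, and $\Psi$ is antisymmetric in the electrons that share an interval. If $I$ contains $n$ electrons, then $\bn_I=\pi\hbar n/\ell$. The sum of the $n$ lowest Neumann eigenvalues satisfies
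\[
\frac{\pi\hbar}2\sum_{m=0}^{n-1}\Big(\frac{\pi\hbar m}\ell\Big)^2\ge\frac{\ell z_I^3}6,\qquad z_I=(\bn_I-\pi\hbar/\ell)_+ .
\]
Let $\alpha_I,B_I$ be the minima of $\alpha,B$ on $I$. Since the total mass is $2\pi$, we obtain
\[
\int\alpha e_{A,B}\ge\EE\sum_I\ell\alpha_I\Big(\frac{z_I^3}6-\frac{B_I^2z_I}2+\frac{B_I^3}3\Big)-C\Big(\ell+\frac\hbar\ell\Big).
\]
The bracket equals $\frac16(z_I-B_I)^2(z_I+2B_I)\ge\frac16(z_I-B_I)^2$. The lemma follows.
\end{proof}

Note that $e_{0,1}=T/2$. Taking $(\alpha,A,B)=(1,0,1)$ gives $\EE\|\bar\bn-1\|^2\lesssim\eps^4$, and \eqref{box} then gives $n_e-1=O_w(\eps^2)$. Let $\|g\|_{C^2}\le1$. The choice $(1,\pm\eps^2g,1)$ gives $|\int gj_e|\lesssim\eps^2$, and the choice $(1\pm g/2,0,1)$ gives $|\int gT|\lesssim\eps^4$. This proves (i).

Next let $e=e_{A,B}$ with $A=\sqrt\mu\,U$ and $B=1+\nu$. Expanding and using (i),
\begin{equation}\label{eexp}
e=\frac T2-\nu(n_e-1)-\sqrt\mu\,Uj_e+\frac{\nu^2+\mu U^2}2+O_w(\eps^6).
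\end{equation}
Thus $\int e=\cM_e+O(\eps^6)$. Lemma \ref{LTF} with $\alpha=1$, together with \eqref{box}, gives (ii) and (iv). With $\alpha=1\pm g/2$ it gives $|\int ge|\lesssim b^2$. By \eqref{eexp}, this is (v) with $H=0$.

It remains to prove (iii). By the Cauchy--Schwarz inequality,
\[
\EE\int|\bar\bn-1|\,|\pa_x\bphi|\lesssim\eps^2\cdot b/\eps\lesssim b^2/\eps^2 .
\]
The total variation of $g\pa_x\bphi$ is $O(\eps^{-2})$ for every configuration. Hence
\[
\Big|\int(\bn_e-\bar\bn)\,g\,\pa_x\bphi\Big|\le\sum_I\ell\bn_I\operatorname{osc}_I(g\pa_x\bphi)\lesssim\eps^{-2}\ell^{1/2}\|\bar\bn\| .
\]
The expectation of the right side is $O(\eps^3)$, and $\eps^3\le b^2/\eps^2$. This proves (iii). \qed

\subsection{Proof of Proposition \ref{Pel}(i)--(iv) for the Hartree dynamics}\label{ssH}
Now $\hbar$, $\eps$ and $1/N$ are comparable. Energy bounds give $n_e,j_e,T=O_w(1)$, so it suffices to prove $O_w$ estimates for $|k|\le N/4$. In this subsection and the next, we replace $\nu$, $U$ and $f$ by their projections onto $|k|\le N/32$. This changes each quantity in Proposition \ref{Pel} by $O(\eps^{10})$.

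Let
\[
d_m=\big||m|-N/2\big|\ge\tfrac12,\qquad \kappa_m=\tfrac12|\hbar^2m^2-1|=\tfrac12\hbar d_m(1+\hbar|m|),
\]
and define the Hilbert norm
\[
\|M\|_*^2=\frac{\pi\hbar}2\sum_{m,l}(\kappa_m+\kappa_l)|M_{ml}|^2 .
\]
The operators $\Pi^\perp Q\Pi^\perp$ and $-\Pi Q\Pi$ are nonnegative, and their sum is $Q^2+\gamma-\gamma^2$. Hence
\begin{equation}\label{diag}
|Q_{mm}|=(Q^2)_{mm}+(\gamma-\gamma^2)_{mm},
\end{equation}
\begin{equation}\label{Ee}
\frac12\int T=\pi\hbar\sum_m\kappa_m|Q_{mm}|=\|Q\|_*^2+\cS\lesssim\eps^4,\qquad \cS:=\pi\hbar\sum_m\kappa_m(\gamma-\gamma^2)_{mm}\ge0 .
\end{equation}

Call a pair $(m,l)$ \emph{crossing} if exactly one of $|m|,|l|$ is less than $N/2$. Split $W_s=W_s^{\rm cr}+W_s^{\rm nc}$ into the sums over crossing and non-crossing pairs. Let $k=m-l$ with $|k|\le N/4$. There are $|k|$ crossing pairs near each of the points $\pm N/2$. On them, $\kappa_m+\kappa_l=\hbar|k||p_{ml}|$ and $||p_{ml}|-1|\le\hbar|k|/2$. By the Cauchy--Schwarz inequality,
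\begin{equation}\label{cr}
\big|\widehat{W_s^{\rm cr}[M]}(k)\big|^2\lesssim\max_{||p|-1|\le\hbar|k|/2}|s(p)|^2\ \hbar\sum_{m-l=k}(\kappa_m+\kappa_l)|M_{ml}|^2 .
\end{equation}
On non-crossing pairs, positivity gives
\begin{equation}\label{pos}
|Q_{ml}|\le|Q_{mm}|^{1/2}|Q_{ll}|^{1/2}.
\end{equation}
On these pairs we also have $\kappa_m\lesssim\langle k\rangle\kappa_l$ and $|p_{ml}^2-1|\lesssim\kappa_m+\kappa_l$. So \eqref{Ee} yields
\begin{equation}\label{nc}
\big|\widehat{W_s^{\rm nc}[Q]}(k)\big|\lesssim\eps^3\ \text{ if }|s(p)|\lesssim1+|p|,\qquad
\big|\widehat{W_{p^2-1}^{\rm nc}[Q]}(k)\big|\lesssim\langle k\rangle^{1/2}\eps^4 .
\end{equation}
Estimates \eqref{cr} and \eqref{nc} prove (i). More precisely, $|\hat T(k)|\lesssim\langle k\rangle\eps^3$ for $|k|\le N/4$.

Let $\rho_\pm^\circ=\nu\pm\sqrt\mu\,U$. Define a self-adjoint matrix $Q^\circ$ by
\[
Q^\circ_{ml}=\frac{\hat\rho^\circ_\pm(m-l)}{\hbar|m-l|}\quad\text{on the crossing pairs near }\pm N/2,
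\]
and $Q^\circ_{ml}=0$ elsewhere. By \eqref{ysum},
\[
W_{1\pm p}[Q^\circ]=\rho_\pm^\circ,\qquad \|Q^\circ\|_*^2=\frac14\sum_\pm\int(\rho_\pm^\circ)^2 .
\]
On crossing pairs, $(1\pm p_{ml})/2$ equals $|p_{ml}|+O(\hbar|k|)$ near $\pm N/2$ and is $O(\hbar|k|)$ near $\mp N/2$. Hence \eqref{cr} and \eqref{nc} give
\[
2\langle Q,Q^\circ\rangle_*=\frac12\sum_\pm\int\rho_\pm^\circ\rho_\pm+O(\eps^5).
\]
Since $\cM_e=\frac12\int T-\frac12\sum\int\rho_\pm^\circ\rho_\pm+\frac14\sum\int(\rho_\pm^\circ)^2$, we conclude that
\begin{equation}\label{Me}
\cM_e=\|Q-Q^\circ\|_*^2+\cS+O(\eps^5).
\end{equation}
This proves (ii), and it shows that $\|Q-Q^\circ\|_*^2+\cS\lesssim b^2$.

Let $\mathsf P$ be the projection onto $|k|\le N/4$. Apply \eqref{cr} to $Q-Q^\circ$ and \eqref{nc} to $Q$, and sum over $k$. Since $N^{1/2}\eps^3\lesssim b$ and $\|W_{p^2-1}[Q^\circ]\|\lesssim\eps^3$, we get
\begin{equation}\label{L2}
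\|\mathsf P(\rho_\pm-\rho_\pm^\circ)\|+\|\mathsf PT\|\lesssim b .
\end{equation}
For higher frequencies we use $\sum_m\kappa_m^{-1}\lesssim\hbar^{-1}\log N$. The Cauchy--Schwarz inequality with these weights, together with \eqref{pos} and \eqref{Ee}, gives
\[
\|W_1^{\rm cr}[Q-Q^\circ]\|^2\lesssim b^2\log N,\qquad \|W_1^{\rm nc}[Q]\|_{L^\infty}\lesssim\eps^3\log N .
\]
As $W_1[Q^\circ]=\nu$, these bounds and \eqref{L2} prove (iv). Finally,
\begin{equation}\label{F}
\|F\|_{L^1}\le\|n_e-1\|\,\|\pa_x\phi\|\lesssim\eps|\log\eps|^{1/2}b\lesssim b^2/\eps^2 ,
\end{equation}
which proves (iii). \qed

\subsection{Estimate of the pressure for the Hartree dynamics}\label{ssP}
It remains to prove \eqref{press}. Errors that are polynomial in $k$ are harmless, since they will be multiplied by $\hat f(-k)$ or its $\tau$-derivative.

Let $D=-i\pa_x-N/2$. Near the right Fermi point we label the basis vectors $e_a$ by the eigenvalues $a=m-N/2\in\mathbb Z+\frac12$ of $D$. For a pair $(a,a')$ we write $k=a-a'$ and $y=(a+a')/2$. Let $\chi$ be the projection onto $m>0$, and put $L_f=\frac12(fD+Df)$.

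\smallskip
\emph{Step 1: separation of the two Fermi points.}
For $m,l>0$ we have $p_{ml}^2-1=2\hbar y+\hbar^2y^2$. We claim that
\begin{equation}\label{split}
\begin{gathered}
\int fT=T_++T_-+O(b^2),\\
T_+=2\pi\hbar^2\Tr(L_f\chi Q\chi)+\pi\hbar^3\sum_{aa'<0}y^2\hat f(-k)Q_{aa'},
\end{gathered}
\end{equation}
where $T_-$ is the mirror image of $T_+$ under $x\to-x$. We have omitted the terms $\hbar^2y^2$ on non-crossing pairs, their mirror images, and the pairs with $ml\le0$. On all of these the symbol is $O(\langle k\rangle\hbar^2d_md_l)$. By \eqref{pos} and \eqref{diag}, their total is at most
\[
C\hbar\sum_m(\hbar d_m)^2|Q_{mm}|\lesssim\|Q-Q^\circ\|_*^2+\cS+\hbar^3\sum_{m,l}d_m^2|Q^\circ_{ml}|^2\lesssim b^2 .
\]
The reflection exchanges $\rho_+$ with $\rho_-$ and $\sigma$ with $-\sigma$. So \eqref{press} will follow from
\begin{equation}\label{goal}
T_+\simeq\int f\Big(\rho_+^\circ\rho_+-\frac{(\rho_+^\circ)^2}2\Big)+\frac{\hbar^2}{12}\Big(\frac1{1-\sigma w}-\frac12\Big)\int(\pa_x^2f+f)\rho_+ .
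\end{equation}

\emph{Step 2: the gauge transformation.}
Let $\mathsf P'$ be the projection onto $0<|k|\le N/8$, and set
\[
\vartheta=\mathsf P'\rho_+,\qquad \theta=\hbar^{-1}\pa_x^{-1}\vartheta .
\]
By \eqref{L2},
\begin{equation}\label{theta}
\|\vartheta-\rho_+^\circ\|\lesssim b,\qquad \hbar\|\pa_x\vartheta\|\lesssim b,\qquad \|\theta\|_{H^1}\lesssim\eps .
\end{equation}
Let $\Pi_+=1_{\{D<0\}}$ and $\gamma^+=\Pi_++\chi Q\chi$. This is the direct sum of $\chi\gamma\chi$ and the identity on $m\le0$, so $0\le\gamma^+\le1$. Define
\[
\tQ=e^{-i\theta}\gamma e^{i\theta}-\Pi,\qquad \tQ^+=e^{-i\theta}\gamma^+e^{i\theta}-\Pi_+ .
\]

\begin{lemma}\label{Lg}
We have $\hbar^2\sum_a|a||\tQ^+_{aa}|\lesssim b^2$. For $|a|,|a'|\le N/32$,
\begin{equation}\label{col}
\|\tQ e_a\|\lesssim b/\hbar,\qquad \tQ_{aa'}=\tQ^+_{aa'}+O(\eps^3).
\end{equation}
If in addition $a>0>a'$, then
\begin{equation}\label{entry}
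Q_{aa'}=\tQ_{aa'}+\frac{\hat\rho_+(k)}{\hbar k}+O(\eps^2).
\end{equation}
\end{lemma}

\begin{proof}
Let $|M|_D=\hbar\||D|^{1/2}M\|_{HS}$, where $HS$ denotes the Hilbert--Schmidt norm. By \eqref{theta}, $e^{\pm i\theta}$ is uniformly bounded on $L^2$ and on the domain of $D$. By interpolation it is uniformly bounded on the domain of $|D|^{1/2}$. Counting matrix entries gives $|[g,\Pi_+]|_D\lesssim\hbar\|\pa_xg\|$ for any function $g$. From
\[
e^{i\theta}\Pi_+e^{-i\theta}-\Pi_+-i[\theta,\Pi_+]=[e^{i\theta}-1-i\theta,\Pi_+]e^{-i\theta}+i[\theta,\Pi_+](e^{-i\theta}-1)
\]
we then obtain
\begin{equation}\label{Tay}
\big|e^{i\theta}\Pi_+e^{-i\theta}-\Pi_+-i[\theta,\Pi_+]\big|_D\lesssim\eps^3 .
\end{equation}
Also $\chi Q^\circ\chi=i[\hbar^{-1}\pa_x^{-1}\rho_+^\circ,\Pi_+]$, and $\hbar|a|\le2\kappa_m$ for $m>0$. Since
\begin{equation}\label{conj}
e^{i\theta}\tQ^+e^{-i\theta}=\chi Q\chi-(e^{i\theta}\Pi_+e^{-i\theta}-\Pi_+),
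\end{equation}
it follows that
\[
|\tQ^+|_D\lesssim\|Q-Q^\circ\|_*+\|\vartheta-\rho_+^\circ\|+\eps^3\lesssim b .
\]
Next, with $K=\chi\gamma(1-\chi)=\chi(Q-Q^\circ)(1-\chi)$,
\[
\gamma^+-(\gamma^+)^2=\chi(\gamma-\gamma^2)\chi+KK^* .
\]
Therefore $\hbar^2\Tr|D|(\gamma^+-(\gamma^+)^2)\lesssim b^2$, and this bound survives conjugation by $e^{i\theta}$. The first claim now follows from the analogue of \eqref{diag} for $\tQ^+$ and $\Pi_+$.

For \eqref{col}, note that $\chi(\gamma-\gamma^+)\chi=0$ and $\|K\|_{HS}+\|\tQ^+\|_{HS}\lesssim b/\hbar\lesssim\eps$. Moreover $\|\gamma-\gamma^+\|_{L^2\to L^2}\le1$, and
\[
\|(1-\chi)e^{i\theta}e_a\|\lesssim N^{-1}\|\pa_x\theta\|\lesssim\eps^2 .
\]
Since $\Pi e_a=\Pi_+e_a$, both parts of \eqref{col} follow. Finally, \eqref{entry} follows from \eqref{Tay}, \eqref{conj} and \eqref{col}, because $\|\theta\|_{L^\infty}\lesssim\eps$ and $i[\theta,\Pi_+]_{aa'}=\hat\rho_+(k)/(\hbar k)$.
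\end{proof}

\emph{Step 3: the quadratic part of the pressure.}
The operator $e^{-i\theta}\Pi_+e^{i\theta}-\Pi_+$ has a smooth kernel. At the point $(x+z/2,x-z/2)$ it equals
\[
e^{iNz/2}\,\frac{e^{-i\theta(x+z/2)+i\theta(x-z/2)}-1}{4\pi i\sin(z/2)}
=e^{iNz/2}\Big(-\frac{\pa_x\theta}{2\pi}+\frac{iz(\pa_x\theta)^2}{4\pi}+O(z^2)\Big).
\]
Its trace against $L_f$ is therefore $\frac1{4\pi}\int f(\pa_x\theta)^2$. Together with $e^{i\theta}L_fe^{-i\theta}=L_f-f\pa_x\theta$, this gives the exact identity
\begin{equation}\label{Schw}
2\pi\hbar^2\Tr(L_f\chi Q\chi)=2\pi\hbar^2\Tr(L_f\tQ^+)+\int f\Big(\vartheta\rho^\sharp-\frac{\vartheta^2}2\Big),\qquad \rho^\sharp=2W_1[\chi Q\chi].
\end{equation}
The proof of \eqref{L2} gives $\|\mathsf P(\rho^\sharp-\rho_+^\circ)\|\lesssim b$. By \eqref{cr} and \eqref{nc}, $\rho^\sharp-\rho_+=O_w(\eps^3)$. Expanding around $\rho_+^\circ$, the terms linear in $\vartheta-\rho_+^\circ$ cancel, and we find
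\begin{equation}\label{quad}
\int f\Big(\vartheta\rho^\sharp-\frac{\vartheta^2}2\Big)=\int f\Big(\rho_+^\circ\rho_+-\frac{(\rho_+^\circ)^2}2\Big)+O(b^2).
\end{equation}
The inequality \eqref{pos} also holds for $\tQ^+$ when $aa'>0$, and then $|y|\lesssim\langle k\rangle|aa'|^{1/2}$. By Lemma \ref{Lg}, these pairs contribute $O(b^2)$ to $\hbar^2\Tr(L_f\tQ^+)$.

For fixed $0<k\le N/32$, write $\tQ_y$ for the entry $\tQ_{aa'}$ with $a>0>a'$. Then $y$ runs over the values in \eqref{ysum}. Combining \eqref{split}, \eqref{col}, \eqref{entry}, \eqref{Schw} and \eqref{quad}, we obtain
\begin{equation}\label{Tplus}
\begin{split}
T_+={}&\int f\Big(\rho_+^\circ\rho_+-\frac{(\rho_+^\circ)^2}2\Big)-\frac{\hbar^2}{24}\int(\pa_x^2f+f)\rho_+\\
&+2\pi\operatorname{Re}\sum_{k>0}\hat f(-k)\sum_y\big(2\hbar^2y+\hbar^3y^2\big)\tQ_y+O(b^2).
\end{split}
\end{equation}

\emph{Step 4: time averaging.}
Since $-i\hbar\pa_x=1+\hbar D$, the operator $e^{-i\theta}\gamma e^{i\theta}$ evolves with the Hamiltonian $-\frac{\hbar^2}2\pa_x^2+\mathcal G$, where
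\[
\mathcal G=\Phi+\frac\hbar2(\vartheta D+D\vartheta),\qquad \Phi=\vartheta+\frac{\vartheta^2}2-\phi+\sqrt\mu\,\hbar\,\pa_t\theta .
\]
By \eqref{bal}, $\sqrt\mu\,\pa_t\rho_++\pa_x(\rho_++T)=\pa_x\phi+F$. Hence
\[
\Phi=\frac{\vartheta^2}2-(1-\mathsf P')\phi+\mathsf P'(\pa_x^{-1}F-T).
\]
This is the key cancellation: the low frequencies of $\phi$, for which we only know the bound $b/\eps$, have disappeared. From \eqref{L2}, \eqref{F}, \eqref{theta} and $\|(1-\mathsf P')\phi\|\lesssim\hbar\|\pa_x\phi\|$, we get
\[
\|\Phi\|\lesssim b,\qquad \|\mathcal Ge_a\|\lesssim|a|\,b,\qquad |\hat\Phi(k)|\lesssim k\,b^2/\eps^2\quad(0<k\le N/32).
\]
The last bound also uses $|\hat T(k)|\lesssim k\eps^3$. By \eqref{col}, the crossing entries of $[\mathcal G,\tQ]$ are $O(kb^2/\hbar)$. Therefore
\begin{equation}\label{ode}
(i\sqrt\mu\,\pa_t-k)\tQ_y=\hbar ky\,\tQ_y+\frac{\hat\Phi(k)}\hbar+y\,\hat\rho_+(k)+O\Big(\frac{kb^2}{\hbar^2}\Big).
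\end{equation}

The coefficient $\hat f(-k)$ is $e^{ik\sigma ct}$ times a function of $\tau=\eps^2t$. So if $(i\sqrt\mu\,\pa_t-k)Z=Z_1$, then
\begin{equation}\label{avg}
k(1-\sigma w)\hat f(-k)Z=-\hat f(-k)Z_1+i\sqrt\mu\,\frac d{dt}\big(\hat f(-k)Z\big)+O\big(\eps^2|\pa_\tau\hat f(-k)||Z|\big).
\end{equation}
Here $1-\sigma w\ge1-2^{-1/2}$ for all $\mu$. We apply \eqref{avg} twice, recalling that $|\tQ_y|\lesssim b/\hbar\lesssim\eps$.

First take $Z=\hbar^3\tQ_y$. The right side of \eqref{ode} is $O(k^2b^2/\hbar^3)$, so
\begin{equation}\label{first}
\hbar^3\hat f(-k)\tQ_y\simeq0 .
\end{equation}
Next take $Z=\hbar^2\sum_yy\tQ_y$, which is $O(k^2\eps^3)$. The term $\hat\Phi(k)$ drops out because $\sum y=0$. By \eqref{ysum} and \eqref{first},
\[
\hbar^2\hat f(-k)\sum_yy\tQ_y\simeq-\frac{\hbar^2(k^2-1)}{12(1-\sigma w)}\,\hat f(-k)\hat\rho_+(k).
\]
Summing over $k$, we see that the second line of \eqref{Tplus} is
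\[
\simeq\frac{\hbar^2}{12(1-\sigma w)}\int(\pa_x^2f+f)\rho_+ .
\]
This proves \eqref{goal} and completes the proof of Proposition \ref{Pel}. \qed

\section{Proof of the main results}

\begin{proof}[Proof of Theorems \ref{thmMB} and \ref{thmH}]
Integrate Proposition \ref{PM} in time. The boundary terms are $O(\eps^5)$, so \eqref{coer} and \eqref{hyp} give
\[
b(t)^2\le\delta\eps^4+C\eps^5+C\eps^2\int_0^tb(s)^2\,ds .
\]
By Gronwall's inequality, $b^2\lesssim\delta\eps^4$ for $0\le t\le\tau_0\eps^{-2}$. Proposition \ref{Pel}(iv) now gives the estimates for the electron density. For the ion density we use Poisson's equation: the squared $H^{-1}$ distance between the two densities, in expectation for \eqref{MB}, is at most $C\eps^4\int Y\lesssim\eps^2b^2$. Finally,
\[
|j_i-n_iU|^2\le n_i(S-2Uj_i+U^2n_i),
\]
so that $\|j_i-n_iU\|_{L^1}^2\le4\pi\cM_i\lesssim b^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{data}]
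At $t=0$, let $B=1+\nu$ and $\Theta=\pa_x^{-1}U$. We use the equal-density orbitals of Harriman \cite{Har}:
\[
\psi_m=\Big(\frac B{2\pi}\Big)^{1/2}\exp\Big(im\int_0^xB+\frac{i\sqrt\mu\,\Theta}\hbar\Big),\quad |m|<\frac N2,
\qquad \psi=B^{1/2}\exp\Big(\frac{i\Theta}{\sqrt\mu\,\hbar}\Big).
\]
The $\psi_m$ are periodic and orthonormal. For \eqref{Ha}, take $\gamma=\sum|\psi_m\rangle\langle\psi_m|$ and $\Gamma=|\psi\rangle\langle\psi|$. For \eqref{MB}, take the Slater determinant of the $\psi_m$, multiplied by $\prod_j\psi(X_j)/\sqrt{2\pi}$.

In both cases $n_e=n_i=B$, $\varrho=\nu$ and $q=BU$. A direct computation gives
\begin{align*}
\frac12\int(T+S)&=\int\Big(\frac{(1-N^{-2})(B^3-1)}6+\frac{BU^2+\hbar^2|\pa_x\sqrt B|^2}{2c^2}\Big)\\
&=\frac12\int\Big(\nu^2+\frac{U^2}{c^2}\Big)+O(\eps^6).
\end{align*}
For \eqref{Ha} we have $Y=0$. For \eqref{MB}, each Fourier coefficient of $\bn_e-\bn_i$ has mean zero and variance $O(\hbar^2N)$. Hence $\eps^2\int Y\lesssim\hbar/\eps^2\lesssim\eps^{13}$. Thus $\cE=\eps^4\sum_\pm\|v_\pm^0\|^2+O(\eps^6)$ and $\cM(0)=O(\eps^6)$, which gives \eqref{hyp} for small $\eps$.
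\end{proof}

\end{document}
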